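\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\h}{\mathfrak h}
\newcommand{\im}{\operatorname{Im}}

\title{\Large Reversible transformations and the classification of integrable inhomogeneous nonlinear Schr\"odinger equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear potential can be removed from the nonlinear Schr\"odinger hierarchy by a reversible transformation. We prove a converse at every order $n\ge3$. Consider a phase invariant dispersive equation whose nonlinearity is polynomial and, under the scaling of the hierarchy, no stronger than its leading dispersion. Its coefficients may be arbitrary analytic functions of space and time. We show that the equation has a higher symmetry if and only if a reversible transformation takes it to the force free nonlinear Schr\"odinger hierarchy or the force free Sasa--Satsuma hierarchy. One higher symmetry therefore implies infinitely many. The criterion and the transformation are explicit. As consequences, the Hirota constraints and the linearity of the potential are necessary for the forced hierarchy at every order $n\ge3$, and the Sasa--Satsuma equation loses all its higher symmetries in a linear potential.
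\end{abstract}
{\small 02.30.Ik, 05.45.Yv, 42.81.Dp}

\section*{Introduction}

The nonlinear Schr\"odinger equation (NLSE) governs envelope solitons in optical fibers \cite{HT}, plasmas and Bose--Einstein condensates. Short pulses require higher order dispersion and further nonlinear terms. The best known integrable models with such terms are the Hirota \cite{Hirota}, Sasa--Satsuma \cite{SS} and Lakshmanan--Porsezian--Daniel \cite{LPD} equations. In a nonuniform medium the coefficients also vary, and one has to ask which inhomogeneities leave the model integrable.

Chen and Liu \cite{CL} removed a linear potential from the NLSE by passing to an accelerated frame. Nandy and Barthakur \cite{NB} carried this Tappert transformation to the fourth order equation of the hierarchy. They found constraints of Hirota type which it preserves, and proposed a series with undetermined constants for the general order. Those constants follow from the Galilean covariance of the hierarchy, studied in \cite{LP,SM}. The force free hierarchy with time dependent coefficients is treated in \cite{KACA,SM}. All these results give sufficient conditions for integrability.

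Necessary conditions are known mostly at low orders. The Painlev\'e test has been applied to the NLSE with variable coefficients \cite{OG}, and to the third order equation with constant \cite{Sak} and variable \cite{BS} coefficients. Sokolov and Wolf \cite{SoW} classified homogeneous vector equations of orders two and three with a symmetry of prescribed order. Classification at all orders began with Sanders and Wang \cite{SaW}, who treated homogeneous scalar equations by the symbolic method; see the review \cite{MNW1}. For two component systems there are global results of van der Kamp \cite{vdK} on approximate symmetries, and of Mikhailov, Novikov and Wang \cite{MNW2} on integrability conditions. To our knowledge these global results concern constant coefficients, and no classification of inhomogeneous equations of NLSE type at all orders is available.

In this paper we give such a classification. The orders of the equation and of the symmetry are both arbitrary, and both may depend explicitly on $x$ and $t$. We do not assume that the nonlinear terms come from a known hierarchy. The next section gives the transformation, states the classification and applies it to the equations of \cite{NB}. The section after it contains the proof.

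The proof uses the symbolic method and the idea of coprime resonance polynomials from \cite{SaW}, the formal symmetry recursion of \cite{MSY}, and evaluation on resonances in the manner of Zakharov and Schulman \cite{ZS}. The new steps are a six wave obstruction which has the same form at all orders (Lemma \ref{six}) and a rigidity statement for $x$ dependent perturbations (Lemma \ref{rigid}).

\section*{Reversible transformations}

Consider the inhomogeneous equation
\begin{equation}\label{eq}
q_t=F,\qquad F=i\sum_{j=0}^{n}c_j(x,t)(-i\partial_x)^jq+N,\qquad n\ge3 .
\end{equation}
Call a monomial \emph{covariant} if it has $p+1$ factors from $q,q_x,\dots$ and $p$ factors from $\bar q,\bar q_x,\dots$. Its \emph{degree} is $2p+1$. If it contains $d$ derivatives in all, its \emph{rank} is $2p+d$. Our assumptions are the following.
\begin{itemize}
\item $N\not\equiv0$ is a linear combination of covariant monomials of degree at least $3$ and rank at most $n$.
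\item The $c_j$ and the coefficients of $N$ are complex valued, real analytic functions on an open rectangle of the $(x,t)$ plane, possibly unbounded.
\item $c_n$ is real and nowhere zero.
\end{itemize}
For $n=3$, for instance, $N$ is any combination of $|q|^2q$, $|q|^2q_x$ and $q^2\bar q_x$. The potential and the gain are contained in $c_0$.

Write $X'$ for the Fr\'echet derivative with respect to $(q,\bar q)$, and put $[X,Y]=Y'[X]-X'[Y]$. A \emph{symmetry} is a smooth function $\Gamma$ of $x,t,q,\bar q$ and finitely many $x$ derivatives such that $\partial_t\Gamma+[F,\Gamma]=0$. It need only be defined on some open box in these variables, and it need not be polynomial or covariant. It is a \emph{higher symmetry} unless $\Gamma=\tau(t)F+G$ with $\tau$ real and $G$ of order at most one. The excluded form covers translations, phase rotations, boosts and scalings.

A \emph{reversible transformation} is a substitution
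\begin{equation}\label{rev}
q(x,t)=M(x,t)\,E(T(x,t),t),\qquad M\ne0,\quad T_x\neq0 .
\end{equation}
It preserves the order of a symmetry and the property of being a higher symmetry. For analytic $M$ and $T$ it also preserves the form (\ref{eq}).

Reversing $t$ if necessary, let $c_n>0$. Take $\int_{x_0}^xc_n^{-1/n}dx$ as the new space variable, and then take $M=\exp(-\frac in\int_0^x c_{n-1}\,dx)$. This gives
\begin{equation}\label{norm}
c_n=1,\qquad c_{n-1}=0 ,
\end{equation}
and we call the resulting equation \emph{normalized}. Its domain is connected, and each section $t=\mathrm{const}$ is an interval.

\paragraph{The two hierarchies.}
We use the following standard facts about the vector NLSE hierarchy \cite{AKNS,FK}. For a complex vector $Q$ and $\sigma=\pm1$ there are pairwise commuting differential polynomials $K_j=i(-i\partial_x)^jQ+\cdots$, $j\ge0$, with constant coefficients. They are unitarily covariant, and all monomials of $K_j$ have rank $j$. The coefficients of $i^{j-1}K_j$ are real, and $\sigma$ enters as a factor $\sigma^p$ in degree $2p+1$. In particular
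\[
K_2=-i(Q_{xx}+2\sigma|Q|^2Q),\qquad K_3=-\big(Q_{xxx}+3\sigma|Q|^2Q_x+3\sigma(Q^\dagger Q_x)Q\big).
\]

For scalar $Q=q$ this is the NLSE hierarchy, which we label by $\theta=0$. The odd flows also preserve the reduction $Q=(q,\bar q)$. Together with the phase rotation they form the Sasa--Satsuma hierarchy, which we label by $\theta=\frac12$. In both cases we call the flows $H_j$, so that
\begin{equation}\label{H3}
H_0=iq,\qquad H_1=q_x,\qquad H_3=-\big(q_{xxx}+6\sigma|q|^2q_x+6\sigma\theta(|q|^2)_xq\big).
\end{equation}
For $\theta=\frac12$ the flow $H_j$ exists only for $j=0$ and odd $j$. Sums over $j$ run over the existing flows.

The \emph{forced hierarchy} is
\begin{equation}\label{forced}
q_t=\sum_{j=0}^na_j(t)H_j+\mu(t)(xq)_x+i\nu(t)xq,\qquad \nu\equiv0\ \text{ if }\ \theta=\tfrac12,
\end{equation}
with real $a_j,\mu,\nu$. The \emph{force free hierarchy} is
\begin{equation}\label{free}
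E_t=\sum_{j=2}^n\tilde a_j(t)H_j[E],
\end{equation}
with real $\tilde a_j$. A joint solution of the commuting flows, evaluated at the times $t_j=\int\tilde a_j\,dt$, solves (\ref{free}).

\paragraph{Symbols.}
Let $X$ be a covariant polynomial of degree $2p+1$. On $q=\sum q_ke^{ikx}$ it takes the value
\[
X=i\sum\hat X(k_1,\dots,k_{2p+1})\,q_{k_1}\cdots q_{k_{p+1}}\bar q_{k_{p+2}}\cdots\bar q_{k_{2p+1}}e^{ik_{2p+2}x},
\]
where $k_1+\dots+k_{p+1}=k_{p+2}+\dots+k_{2p+2}$. The \emph{symbol} $\hat X$ is a polynomial, taken symmetric in its first $p+1$ arguments and in its last $p$ arguments. It determines $X$. Put
\[
\Omega_j=\sum_{a\le p+1}k_a^j-\sum_{a\ge p+2}k_a^j,\qquad
\Omega_{j,b}=b\,\Omega_j+(b-\bar b)(k_{p+2}^j+\dots+k_{2p+1}^j).
\]
For constant coefficients and $b\in\mathbb C$,
\begin{equation}\label{lin}
[\,ib(-i\partial_x)^jq,\;X\,]\quad\text{has the symbol}\quad i\,\Omega_{j,b}\hat X .
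\end{equation}

In the cubic case we write
\[
s=k_1+k_2,\qquad u=k_1-k_3,\qquad v=k_2-k_3 ,
\]
so that $\Omega_2=-2uv$ and $\Omega_3=-3suv$. By (\ref{H3}), (\ref{lin}) and $[H_3,H_j]=0$, the cubic part of $H_j$ has the symbol
\begin{equation}\label{cubic}
\Omega_j\Lambda_\theta,\qquad \Lambda_\theta=\sigma\,\frac{s+\theta(u+v)}{suv}.
\end{equation}

\paragraph{The transformation at all orders.}
The next statement is the time dependent form of the Galilean and scaling covariance of \cite{LP,SM}. We include a proof for completeness.

\begin{proposition}\label{prop}
Let $L(t)>0$ and a real $\kappa(t)$ solve $\dot L=\mu L$ and $\dot\kappa=\mu\kappa+\nu$, with $\kappa=0$ if $\theta=\frac12$. Define $\tilde a_j$ by $\sum\tilde a_jk^j=\sum a_j(Lk+\kappa)^j$. Then
\begin{equation}\label{tappert}
q=Le^{-i\phi}E(T,t),\qquad T=Lx+\int\tilde a_1\,dt,\qquad \phi=-\kappa x-\int\tilde a_0\,dt
\end{equation}
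takes (\ref{forced}) to (\ref{free}).
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{alg}
[(xq)_x,H_j]=jH_j,\qquad [(xq)_x,ixq]=-ixq,\qquad [ixq,H_j]=jH_{j-1}\quad(\theta=0).
\end{equation}
The first relation expresses homogeneity and the second is immediate. The third is checked directly for $j\le2$. For general $j$, the difference $[ixq,H_j]-jH_{j-1}$ has constant coefficients and no linear part. It commutes with $H_2$ by the Jacobi identity. Its part $X$ of lowest degree thus satisfies $\Omega_2\hat X=0$, so the difference vanishes.

Integrating the third relation with respect to $\kappa$ and using homogeneity, we get
\[
H_j[Le^{i\kappa x}E(Lx)]=Le^{i\kappa x}\sum_l\binom jl\kappa^{j-l}L^lH_l[E].
\]
Substitute $q=Le^{i\kappa x}E(Lx,t)$ in (\ref{forced}). The equations for $L$ and $\kappa$ cancel the forcing and leave $E_t=\sum_{j\ge0}\tilde a_jH_j[E]$. The shift and the phase in (\ref{tappert}) remove the terms $j=1$ and $j=0$.
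\end{proof}

For constant $a_j$, $\mu=0$ and a constant $\nu=-2\lambda$, this reads
\[
T=x+\sum_{j\ge1} a_j(-2\lambda)^{j-1}t^j,\qquad \phi=2\lambda xt-\sum_{j\ge0}\frac{a_j(-2\lambda)^j}{j+1}\,t^{j+1}.
\]
With $a_2=-D_{20}/2$, $a_3=D_{30}$ and $a_4=D_{40}$ it is the fourth order transformation of \cite{NB}.

\paragraph{The classification.}
Our main result is that these transformations account for every integrable equation of the form (\ref{eq}).

\begin{theorem}\label{main}
For equation (\ref{eq}) the following are equivalent.
\begin{enumerate}
\item[(a)] It has a higher symmetry.
\item[(b)] It has symmetries of arbitrarily high order.
\item[(c)] After the normalization (\ref{norm}), there is a function $r(t)>0$ such that the equation for $q/r$ is (\ref{forced}), with some $\sigma=\pm1$ and $\theta\in\{0,\frac12\}$.
\item[(d)] A reversible transformation, defined on the whole rectangle, takes it to the force free NLSE hierarchy or the force free Sasa--Satsuma hierarchy (\ref{free}).
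\end{enumerate}
In (c) the function $r$ is determined up to a constant factor by the normalized coefficients:
\begin{equation}\label{r}
\dot r/r=-\im c_0-\partial_xc_1 .
\end{equation}
\end{theorem}

Integrability is therefore decided by three quadratures and a comparison of coefficients. Before the proof we apply the criterion, first at third order and then at all orders.

\begin{corollary}\label{cor1}
Let $D_2,D_3,R_2,R_3,\beta$ be real constants with $D_3R_3\ne0$, and let $\lambda(t)$ be real and analytic. The equation
\[
iq_t+\tfrac12D_2q_{xx}+R_2|q|^2q+i\big(D_3q_{xxx}+6R_3|q|^2q_x+\beta R_3(|q|^2)_xq\big)-2\lambda(t)xq=0
\]
has a higher symmetry if and only if $D_2R_3=D_3R_2$ and either $\beta=0$, or $\beta=3$ and $\lambda\equiv0$.
\end{corollary}

\begin{proof}
Apart from a constant scaling, the normalization is $q\to e^{iD_2x/(6D_3)}q$. It leaves $R_2-D_2R_3/D_3$ as the coefficient of $|q|^2q$, and changes neither $\beta$ nor $\lambda$. Compare the result with (\ref{forced}) for $n=3$ and $a_2=0$, using (\ref{H3}).
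\end{proof}

The case $\beta=3$, $\lambda\ne0$ is counted in \cite{NB} among the integrable ones. The Tappert transformation does remove its potential, but it makes the ratio of second to third order dispersion depend on time. By Corollary \ref{cor1}, neither form of that equation has a higher symmetry.

Next let $H_{j,p}$ be the part of degree $2p+1$ of $H_j$ for $\theta=0$, $\sigma=1$. Give each nonzero part its own coefficient:
\begin{equation}\label{gen}
q_t=\sum_{j=2}^n\Big(D_j(t)H_{j,0}+\sum_{p\ge1}R_{j,p}(t)H_{j,p}\Big)-iV(x,t)q,\qquad n\ge3 .
\end{equation}
All coefficients are analytic. The $D_j$ and $R_{j,p}$ are real, $D_n$ is nowhere zero, some $R_{j,p}\not\equiv0$, and $V$ may be complex.

\begin{corollary}\label{cor2}
Equation (\ref{gen}) has a higher symmetry if and only if
\[
R_{j,p}=g^pD_j\quad\text{for all }j,p,\qquad V=V_0(t)+V_1(t)x-\frac{i\dot g}{2g},
\]
for some real $V_0,V_1$ and some real, nowhere vanishing $g(t)$.
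\end{corollary}

\begin{proof}
The statement is invariant under a change of the time variable, so let $D_n=1$. The normalization is then a multiplication by $e^{i\kappa(t)x}$. The cubic terms of rank $n$ exclude $\theta=\frac12$. For $\theta=0$ such a multiplication preserves the form (\ref{forced}). Hence (c) says that $q/r$ itself satisfies (\ref{forced}). Comparing coefficients gives $\mu=0$, $r^{2p}R_{j,p}=\sigma^pD_j$ and $V=-a_0-\nu x+i\dot r/r$. Put $g=\sigma/r^2$.
\end{proof}

For $p=1$ we obtain the constraints $D_jR_{l,1}=D_lR_{j,1}$. They were observed in \cite{NB} up to order four, and are now seen to be necessary at every order. The terms of higher degree impose further constraints, beginning with $D_4R_{4,2}=R_{4,1}^2$. Also, no choice of the coefficients in (\ref{gen}) compensates a harmonic trap, although such a compensation is possible for $n=2$ \cite{SHB}.

\section*{Integrability conditions}

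We now prove Theorem \ref{main}. Proposition \ref{prop} gives (c)$\Rightarrow$(d). Every $H_j$ is a symmetry of (\ref{free}), so (d)$\Rightarrow$(b). A symmetry of order greater than $n$ is a higher symmetry, so (b)$\Rightarrow$(a). It remains to prove (a)$\Rightarrow$(c), for which we need four lemmas.

\subsection*{The form of a symmetry}

\begin{lemma}\label{form}
Let a normalized equation have a higher symmetry. Then on some open set of the $(x,t)$ plane there are a real $\tau(t)$ and a covariant polynomial $G=ib(t)(-i\partial_x)^mq+\cdots$, with $m\ge2$, smooth coefficients and rank at most $m$, such that
\begin{equation}\label{det}
\partial_t(\tau F+G)+[F,G]=0 .
\end{equation}
Here $b$ is nowhere zero, and either $m\ne n$ or $b$ is nowhere real.
\end{lemma}

\begin{proof}
First let $G$ be any smooth solution of (\ref{det}) of order $m\ge2$. Give $\partial_x^aq$ and $\partial_x^a\bar q$ the weight $a+1$, and functions of $x,t$ the weight zero. We show that $G$ is a polynomial of weight at most $m+1$.

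Write $F'=\sum f_jD_x^j$ and $G'=\sum g_jD_x^j$ as $2\times2$ matrix operators, where $D_x$ is the total derivative. The matrix $f_n$ is constant, diagonal and invertible. It is scalar for odd $n$ and has distinct entries for even $n$. Moreover $f_{n-1}=0$, and $f_j$ has weight at most $n-j$. Linearizing (\ref{det}) gives
\[
F'G'-G'F'=\sum(D_tg_j)D_x^j+\dot\tau f_nD_x^n+(\text{terms of order}\le n-2),
\]
where $D_t$ is the total derivative along $q_t=F$. For $0\le j\le m+1$, the coefficient of $D_x^{n+j-1}$ reads
\begin{equation}\label{rec}
f_ng_{j-1}-g_{j-1}f_n+nf_nD_xg_j=\Phi_j .
\end{equation}
Here $\Phi_j$ involves only those $g_l$ with $l>j$, and $\Phi_{m+1}=\Phi_m=0$. If these $g_l$ are polynomials of weight at most $m-l$, then $\Phi_j$ is a polynomial of weight at most $m-j+1$.

If $D_xg$ is a polynomial of weight at most $w+1$, then $g$ is a polynomial of weight at most $w$. This follows by descending induction on $a$ from the identity
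\[
\frac{\partial(D_xg)}{\partial q^{(a+1)}}=D_x\frac{\partial g}{\partial q^{(a+1)}}+\frac{\partial g}{\partial q^{(a)}},\qquad q^{(a)}=\partial_x^aq,
\]
and its analogue for $\bar q$.

For odd $n$, equation (\ref{rec}) gives $D_xg_j$. For even $n$ it gives the diagonal part of $D_xg_j$, while the equation with index $j+1$ gives the off-diagonal part of $g_j$. By descending induction, $g_j$ is a polynomial of weight at most $m-j$. Furthermore $g_m$ depends only on $t$, and it is diagonal for even $n$. So $G$ is a polynomial of weight at most $m+1$, and its terms of order $m$ are
\[
ib(t)(-i\partial_x)^mq+\tilde b(t)\,\partial_x^m\bar q,\qquad \tilde b=0\ \text{ for even }n .
\]

Apply this to a higher symmetry $\Gamma$, with $\tau=0$ and $G=\Gamma$. If $m=n$, $\tilde b\equiv0$ and $b$ is real valued, take instead $\tau=b$ and $G=\Gamma-\tau F$. This $G$ has an order $m$ with $2\le m<n$, and the preceding argument applies to it as well.

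Each $e^{-i\varphi}\Gamma[e^{i\varphi}q]$ is a symmetry and a trigonometric polynomial in $\varphi$. Suppose that $\tilde b\not\equiv0$, so that $n$ is odd. The coefficients of $\cos2\varphi$ and $\sin2\varphi$ are symmetries that vanish at $q=0$. Their linear parts are $\mathcal L\bar q$ and $-i\mathcal L\bar q$, where $\mathcal L=\tilde b\,\partial_x^m+\cdots$. Their bracket is a symmetry of order $2m\ne n$ with linear part $-2i\mathcal L\bar{\mathcal L}q$. Replace $\Gamma$ by this bracket and put $\tau=0$.

We may thus assume $\tilde b\equiv0$. Averaging over $\varphi$ makes $G$ covariant and changes neither $b$ nor $\tau$. Finally we restrict $t$ to a suitable interval.
\end{proof}

\subsection*{Resonances}

\begin{lemma}\label{res}
Let $n\ge3$, $m\ge2$ and $b\ne0$, with $m\ne n$ or $b\notin\mathbb R$. Let $X,Y$ have degree $2p+1\ge3$ and homogeneous symbols, not both zero. Suppose that $X$ has at most $n-2p$ derivatives and that
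\[
\Omega_n\hat Y=\Omega_{m,b}\hat X .
\]
Then $p=1$, $b$ is real, $\hat X=\Omega_n\Lambda$ and $\hat Y=b\,\Omega_m\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda=\frac{As+B(u+v)+C}{suv},\qquad A,B,C\in\mathbb C .
\end{equation}
Moreover $B=C=0$ unless $n$ and $m$ are both odd.
\end{lemma}

\begin{proof}
Note that $\hat X\ne0$. Let first $p=1$, and put $k_{1,2}=(s\pm y)/2$, $k_{3,4}=(s\pm z)/2$. Then
\[
\Omega_j=2^{1-j}\sum_{a=1}^{d}\binom j{2a}s^{j-2a}(y^{2a}-z^{2a})=uv\,s^{j-2d}\,\Pi_j,\qquad d=\lfloor j/2\rfloor,
\]
because $y^2-z^2=-4uv$. The form $\Pi_j$ has degree $2d-2$, so it is constant for $j=2,3$.

For $j\ge4$ we show that the projective curve $\Pi_j=0$ is smooth, so that $\Pi_j$ is irreducible. This type of argument is due to Beukers; see \cite{SaW}. The line $s=0$ meets the curve in the $2d-2$ distinct zeros of $(y^{2d}-z^{2d})/(y^2-z^2)$, so these points are smooth.

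For $s=1$, $\Omega_j$ is proportional to $f(y)-f(z)$, where $f(y)=\frac12\big((1+y)^j+(1-y)^j\big)$. The critical points of $f$ are $y=i\tan\psi$, with $\psi=\pi l/(j-1)$ and $|l|\le d-1$. There are $2d-1$ of them, so all are simple. The critical values $(-1)^l\cos^{1-j}\psi$ are different for different $|l|$. Hence every singular point of $f(y)=f(z)$ is a double point lying on $y^2=z^2$. The factor $\Pi_j$ vanishes there at most to first order. This proves smoothness.

No two of the $\Pi_j$ with $j\ge4$ are proportional. Indeed, the degrees agree only for the pair $2d$, $2d+1$, and $\binom{2d+1}{2a}/\binom{2d}{2a}$ depends on $a$. So for $m\ne n$ the greatest common divisor of $\Omega_n$ and $\Omega_m$ is $suv$ if both are odd, and $uv$ otherwise. For real $b$ the assertion follows, since $\hat X$ has at most $n-2$ derivatives and is symmetric in $k_1,k_2$.

Let $b$ be nonreal. Then $\Omega_{m,b}=b-\bar b\ne0$ at $(k_1,k_2,k_3)=(1,\pm1,1)$, so none of $s,u,v$ divides it. For $n\ge4$ the irreducible form $\Pi_n$ is symmetric in $k_3,k_4$. If it divided $\Omega_{m,b}$, it would divide $k_3^m-k_4^m$, which is a product of linear forms. Hence $\Omega_n$ and $\Omega_{m,b}$ are coprime. So $\Omega_n$ divides $\hat X$, which has too few derivatives.

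Finally let $p\ge2$, so that $n\ge4$. At a singular point of the hypersurface $\Omega_n=0$ in $\mathbb P^{2p}$, all $2p+2$ numbers $k_a^{n-1}$ are equal. There are only finitely many such points. Two factors of $\Omega_n$ would meet in a singular set of positive dimension, so $\Omega_n$ is irreducible. It does not divide $\Omega_{m,b}$, as one sees by setting all but four wave numbers to zero and using the case $p=1$. Again $\Omega_n$ divides $\hat X$, which is impossible.
\end{proof}

We shall need the values of the polynomial $\Omega_j\Lambda$ on the planes $v=0$ and $s=0$. Put $\gamma_j(k,y)=j(y^{j-1}-k^{j-1})$ and
\[
\rho(k,y)=\frac A{k-y}+\frac B{k+y}+\frac C{k^2-y^2},\qquad \chi(k,y)=\frac{2Bk+C}{k^2-y^2}.
\]
Expanding $\Omega_j$ to first order in $v$, respectively in $s$, gives
\begin{equation}\label{planes}
(\Omega_j\Lambda)(k,y,y)=\gamma_j\rho,\qquad (\Omega_j\Lambda)(y,-y,-k)=\gamma_j\chi\quad(j\text{ odd}).
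\end{equation}

\begin{lemma}\label{six}
Let $n,m\ge2$ be distinct, and let all coefficients be constant.
\begin{enumerate}
\item[(i)] Let $\mathcal F,\mathcal G$ be covariant polynomials with linear symbols $k^n,k^m$ and cubic symbols $\Omega_n\Lambda,\Omega_m\Lambda$, where $\Lambda\ne0$ is as in Lemma \ref{res}. If the quintic part of $[\mathcal F,\mathcal G]$ vanishes, then $A$ is real and nonzero, $B\in\{0,A/2\}$ and $C=0$.
\item[(ii)] Let $n,m$ be odd. Let $X,Y$ have no linear part and have the cubic symbols $C\Omega_n/(suv)$ and $C\Omega_m/(suv)$. If $[X,H_m]=[Y,H_n]$ in either hierarchy, then $C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate $[\mathcal F,\mathcal G]$ on a sum of waves with generic real wave numbers $\pm k,\pm y,\pm z$. We compute the coefficients of
\[
\mathcal M_1=(q_y\bar q_y)(q_z\bar q_z)\,q_k,\qquad \mathcal M_2=(q_y\bar q_y)(q_zq_{-z})\,\bar q_{-k},
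\]
the second only when $n$ and $m$ are odd. Both have total wave number $k$. We call the bracketed factors the $y$ pair and the $z$ pair. The quintic $\Omega_n$ and $\Omega_m$ vanish on these monomials. By (\ref{lin}), only the bracket of the two cubic parts contributes.

Each contribution comes from three factors that enter the inner cubic term, whose output enters the outer one. Suppose first that the inner triple contains no complete pair. Then $\Lambda$ is regular at both vertices. The outer $\Omega_j$ equals $\pm$ the inner one, with the same sign for $j=n$ and $j=m$. Such a triple therefore cancels between $\mathcal G'[\mathcal F]$ and $\mathcal F'[\mathcal G]$.

Otherwise each vertex contains one pair. By (\ref{planes}), the relevant terms with output wave number $w$ and pair $y$ are
\[
2i\,\gamma_j(w,y)\big(\rho(w,y)\,q_y\bar q_y\,q_w+\chi(w,y)\,q_yq_{-y}\,\bar q_{-w}\big),
\]
and similarly for the pair $z$. Put
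\[
\Delta=\gamma_n(k,y)\gamma_m(k,z)-\gamma_m(k,y)\gamma_n(k,z).
\]
This is not identically zero, because $1,k^{n-1},k^{m-1}$ are linearly independent.

We have $\gamma_j(y,z)=\gamma_j(k,z)-\gamma_j(k,y)$, and $\gamma_j$ is even in each argument for odd $j$. So the factors $\gamma$ combine to $\Delta$ if the inner triple contains the $y$ pair, and to $-\Delta$ if it contains the $z$ pair. The numerical factor is $-4$ when the inner term replaces a $q$. It is $+4$, with the inner coefficient conjugated, when it replaces a $\bar q$.

For $\mathcal M_1$, the two triples containing $q_k$ cancel. The other four give
\begin{equation}\label{E1}
8i\Delta\big(\rho(k,y)\im\rho(y,z)-\rho(k,z)\im\rho(z,y)\big).
\end{equation}
For $\mathcal M_2$, let $A,B,C$ be real. The triples are: either pair with $\bar q_{-k}$, the $y$ pair with $q_{\pm z}$, and the $z$ pair with $\bar q_y$. They give
\[
4\Delta\Big(\chi(k,z)\big(\rho(-k,y)+\rho(k,y)-\rho(z,y)-\rho(-z,y)\big)+\chi(k,y)\chi(-y,z)\Big).
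\]
Since $\rho(k,y)+\rho(-k,y)=2\big((A-B)y+C\big)/(k^2-y^2)$, this equals
\begin{equation}\label{E2}
4\Delta\,\frac{(2Bk+C)\big(2(A-2B)y+3C\big)}{(k^2-y^2)(y^2-z^2)} .
\end{equation}

(i) As a function of $k$, $\rho(k,y)$ has a pole at $y$ or $-y$, where $\rho(k,z)$ is regular. So the vanishing of (\ref{E1}) gives $\im\rho\equiv0$, which means that $A,B,C$ are real. If $n$ and $m$ are odd, the vanishing of (\ref{E2}) gives either $B=C=0$, or $A=2B$ and $C=0$. Otherwise $B=C=0$ already.

(ii) Take $\mathcal F=H_n+\epsilon X$ and $\mathcal G=H_m+\epsilon Y$ with real $\epsilon$. Their bracket is $O(\epsilon^2)$, and their parameters in (\ref{Lambda}) are $(\sigma,\sigma\theta,\epsilon C)$. The term of order $\epsilon$ in (\ref{E1}) gives $\im C=0$, by the same argument with poles. The term of order $\epsilon$ in the numerator of (\ref{E2}) is $2\sigma Cy$ for $\theta=0$ and $3\sigma Ck$ for $\theta=\frac12$. Hence $C=0$.
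\end{proof}

\subsection*{Inhomogeneous terms}

Fix $\sigma$ and $\theta$. Let $\h$ be the real span of the $H_j$, of $(xq)_x$ and, if $\theta=0$, of $ixq$. By (\ref{alg}) it is a Lie algebra. It is stable under the derivative $\partial/\partial x$ with respect to the explicit variable $x$, and under translations of $x$. Equation (\ref{forced}) says exactly that $F\in\h$ for each $t$.

Define the \emph{grade} of $x^a$ times a monomial of rank $j$ to be $j-a$. Grades add under the bracket. The elements $H_j$, $(xq)_x$ and $ixq$ have grades $j$, $0$ and $-1$.

\begin{lemma}\label{rigid}
Let $H_n,H_m$ be flows of the hierarchy with $n\ge3$, $m\ge2$ and $m\ne n$, and let $h\ge0$. Let $X,Y$ be covariant polynomials with coefficients polynomial in $x$. Suppose that they have grades $n-h$, $m-h$ and ranks at most $n-1$, $m-1$, and that the coefficient of $k^{n-1}$ in the linear symbol of $X$ has zero real part. If
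\[
W=[X,H_m]-[Y,H_n]\in\h,
\]
then $X,Y\in\h$.
\end{lemma}

\begin{proof}
For $h=0$ the bounds on the ranks give $X=Y=0$. Let $h\ge1$. The pair $\partial X/\partial x$, $\partial Y/\partial x$ satisfies the hypotheses with $h-1$. By induction, both lie in $\h$. Write $P=-i\partial_x$. We shall use that $[xH_j,H_m]$ has constant coefficients and the linear symbol $mk^{m+j-1}$.

\emph{Step 1: terms quadratic in $x$.} Put $N_j=iP^j(x^2q)$ for $j=0,1$. Their explicit $x$ derivatives are $2ixq$ and $2(xq)_x$. Up to real multiples of elements $xH_a$ and terms with constant coefficients, we therefore have $X=\alpha N_j$ and $Y=\beta N_l$, where $j=n-h+2$ and $l=m-h+2$. Here $\alpha,\beta$ are real, and each vanishes unless its index is $0$ or $1$.

Suppose that $(\alpha,\beta)\ne0$, so that $d=n+m-h\ge0$. From $P^mx^2-x^2P^m=-2imxP^{m-1}-m(m-1)P^{m-2}$, the linear symbol of $W$ is
\[
2(m\alpha-n\beta)\,xk^{d+1}-i\big(m\alpha(d+1+j)-n\beta(d+1+l)\big)k^d+(\text{real})\,k^d .
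\]
If $d\ge1$, membership in $\h$ forces the first two terms to vanish. Since $j\ne l$, this gives $\alpha=\beta=0$.

If $d=0$, then $l=2-n<0$, so $\beta=0$, $j=0$ and $m=2$. The symbol is $4\alpha xk-2i\alpha+\text{real}$. An element of $\h$ of grade zero has the symbol $c(xk-i)+\text{real}$, so $\alpha=0$. In both cases we have a contradiction, so there are no terms in $x^2$.

\emph{Step 2: terms linear in $x$, and dissipation.} With new notation we now have
\[
X=\alpha xH_j+X_0,\qquad Y=\beta xH_l+Y_0,\qquad j=n-h+1,\quad l=m-h+1 .
\]
Here $\alpha,\beta$ are real, and each vanishes if its flow does not exist. The terms $X_0,Y_0$ have constant coefficients and linear symbols $\xi k^{j-1}$, $\eta k^{l-1}$. They vanish if $j\le0$, respectively $l\le0$.

Since $W$ has constant coefficients, $W=(m\alpha-n\beta)H_d$. If $H_d$ does not exist, then $W=0$ and $m\alpha=n\beta$. In particular, if $\theta=\frac12$ and $j,l$ are even, then $\alpha=\beta=0$. Indeed, at most one of $j,l$ is zero, and in that case $d$ is even and positive.

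Because the flows commute, $[xH_j,H_m]=H_m'[xH_j]-xH_m'[H_j]$. By the Leibniz rule and (\ref{cubic}), its cubic symbol is
\[
mk_4^{m-1}\Omega_j\Lambda_\theta+\big(k_1^j\partial_{k_1}+k_2^j\partial_{k_2}+k_3^j\partial_{k_3}\big)(\Omega_m\Lambda_\theta).
\]
Restrict this to $(k_1,k_2,k_3)=(k,y,y)$. The vector field is tangent to this plane and becomes $\mathcal D_j=k^j\partial_k+y^j\partial_y$. We use (\ref{planes}) with $\rho=\sigma\big(\frac1{k-y}+\frac\theta{k+y}\big)$, together with the identity
\[
mk^{m-1}\gamma_j+\mathcal D_j\gamma_m-m\gamma_{m+j-1}=-jy^{j-1}\gamma_m .
\]
On this plane the unknown cubic part of $X_0$ does not contribute, because $\Omega_m=0$. By (\ref{lin}), its linear part contributes $-2\im\xi\;y^{j-1}\gamma_m\rho$. So the cubic symbol of $[X,H_m]-m\alpha H_d$ restricts to
\[
\gamma_m\big(\alpha\mathcal D_j\rho-\delta y^{j-1}\rho\big),\qquad \delta=\alpha j+2\im\xi .
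\]

Put $y=1$ and $\delta'=\beta l+2\im\eta$, and define
\[
U_X(k)=\alpha\frac{k^j-1}{(k-1)^2}+\frac{\delta}{k-1},\qquad U_Y(k)=\beta\frac{k^l-1}{(k-1)^2}+\frac{\delta'}{k-1}.
\]
The restricted symbol equals $-\sigma\gamma_m\big(U_X(k)-\theta U_X(-k)\big)$; for $\theta=\frac12$ this uses that $j$ is odd or $\alpha=0$. It must equal the corresponding expression for $Y$. For $\theta=\frac12$ the functions $\gamma_m,\gamma_n$ are even in $k$, and we combine the equations at $k$ and $-k$. In both hierarchies the result is
\begin{equation}\label{key}
m(k^{m-1}-1)\,U_X(k)=n(k^{n-1}-1)\,U_Y(k).
\end{equation}
We claim that $U_X=U_Y=0$.

Let $h\le2$. The hypotheses on $X$ give $\alpha=0$. Multiply (\ref{key}) by $k-1$. The left side is then a polynomial of degree at most $m-1$. If $\beta\ne0$ and $l\ge2$, the right side has degree $n+l-2\ge m$, which is impossible. So $U_X$ and $U_Y$ are both constant multiples of $1/(k-1)$. Since $m\ne n$, both vanish.

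Let $h\ge3$, so that $j\le n-2$ and $l\le m-2$. Suppose that $m>n$; the other case is the same with the roles exchanged. Put $\zeta=e^{2\pi i/(m-1)}$. Since $\zeta^{n-1}\neq1$, equation (\ref{key}) gives $U_Y(\zeta)=0$. If $l\le1$, then $U_Y$ is a multiple of $1/(k-1)$, and so it vanishes. If $2\le l\le m-2$, the number $(\zeta^l-1)/(\zeta-1)$ is nonzero and has the argument $\pi(l-1)/(m-1)$. It is not real, so $\beta=\delta'=0$. Thus $U_Y=0$, and then $U_X=0$. This proves the claim.

For $j\ge2$, $U_X=0$ means $\alpha=\im\xi=0$. For $j=1$ it means $\im\xi=-\alpha$, so that $X=\alpha(xq)_x+(\operatorname{Re}\xi)H_0\in\h$. For $j\le0$ we already have $X\in\h$. The same holds for $Y$.

Subtracting elements of $\h$ from $X$ and $Y$ keeps $W$ in $\h$. We may therefore assume that $X,Y$ have constant coefficients and that $\xi,\eta$ are real. Then $W$ has no linear part, so $W=0$. If $h=1$, the hypothesis on $X$ gives $\xi=0$.

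\emph{Step 3: dispersion.} Subtract $\xi H_{n-h}$ and $\eta H_{m-h}$ whenever these flows exist. A linear term can survive only if $\theta=\frac12$ and its order is even and positive. In that case restrict the cubic symbol of $W$ to $(k_1,k_2,k_3)=(y,-y,-1)$. There $\Omega_n=\Omega_m=0$, $\chi\ne0$, and $\Omega_a=2(y^a-1)$ for even $a$. By (\ref{planes}),
\[
m\xi\,(y^{n-h}-1)(y^{m-1}-1)=n\eta\,(y^{m-h}-1)(y^{n-1}-1).
\]
If the two sides are nonzero, then $\{n-h,m-1\}=\{m-h,n-1\}$. This gives $h=1$, in which case $\xi=0$. So no linear term survives.

\emph{Step 4: nonlinear terms.} Suppose that $X,Y$ are not both zero. Their parts of lowest degree satisfy $\Omega_n\hat Y=\Omega_m\hat X$. By Lemma \ref{res} these parts are cubic, with $\Lambda$ homogeneous of degree $-2-h\le-3$. Hence $n,m$ are odd and $\Lambda=C/(suv)$ with $C\ne0$. This contradicts Lemma \ref{six}(ii).
\end{proof}

\subsection*{Proof that (a) implies (c)}

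Normalize the equation and take $\tau$ and $G$ from Lemma \ref{form}. By analyticity, $F$ is nonlinear on every open set. We shrink the open set freely, and return to the whole domain at the end.

\emph{The terms of highest rank.} Let $2p+1\ge3$ be the lowest nonlinear degree present in $F$ or $G$. Let $e\ge2p$ be the largest integer such that their parts of this degree have at most $n-e$ and $m-e$ derivatives respectively. Work near a point where one of these bounds is attained.

In (\ref{det}), take the terms of degree $2p+1$ with $n+m-e$ derivatives. Neither $\partial_t$ nor derivatives of the coefficients contribute to them. So at each point the leading symbols satisfy $\Omega_n\hat G=\Omega_{m,b}\hat F$. By Lemma \ref{res}, $p=1$, $b$ is real and $m\ne n$. The leading cubic symbols are $\Omega_n\Lambda$ and $b\,\Omega_m\Lambda$, with $\Lambda\ne0$.

Define $e'\ge4$ in the same way for the quintic parts, with $e'=\infty$ if both vanish. The bracket of the cubic parts has at most $n+m-2e$ derivatives. If $e'<2e$, the quintic terms of (\ref{det}) with $n+m-e'$ derivatives contradict Lemma \ref{res}. Hence $e'\ge2e$.

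The quintic terms with $n+m-2e$ derivatives now give the hypothesis of Lemma \ref{six}(i), for the leading terms of $F$ and $G/b$ with frozen coefficients. Therefore $\Lambda=|A|\Lambda_\theta$, where $A(x,t)\ne0$ is real and analytic, and $\sigma=\operatorname{sign}A$ and $\theta$ are locally constant.

Replace $q$ by $rq$, with $r=|A|^{-1/2}$. Equation (\ref{det}) keeps its form, with the same $\tau$ and $b$. Now $\Lambda=\Lambda_\theta$, $c_n=1$, and
\begin{equation}\label{cn1}
c_{n-1}=-in\,r_x/r
\end{equation}
has zero real part.

At each point, the part of rank $n$ of $F$ and the part of rank $m$ of $G/b$ commute, with frozen coefficients. They agree with $H_n$ and $H_m$ in degrees one and three. If they differed from $H_n,H_m$, the differences of lowest degree would contradict Lemma \ref{res}. So these parts are exactly $H_n$ and $H_m$.

\emph{The terms of lower rank.} Translate $x$ so that the chosen point has $x=0$. Expand the coefficients in formal Taylor series in $x$, and let $F_j(t)$, $G_j(t)$ be the components of grade $j$. Each lies in a finite dimensional space and is smooth in $t$. We have $F_n=H_n$ and $G_m=bH_m$, and there are no components of higher grade.

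We show by induction on $h\ge1$ that $F_{n-h}$ and $G_{m-h}$ lie in $\h$ for all $t$ in an interval. The component of grade $n+m-h$ of (\ref{det}) is
\[
b[F_{n-h},H_m]-[G_{m-h},H_n]=-\sum_{0<a<h}[F_{n-a},G_{m-h+a}]-\partial_t\big(\tau F_{n+m-h}+G_{n+m-h}\big).
\]
By the induction hypothesis the right side lies in $\h$. Lemma \ref{rigid} applies to $X=F_{n-h}$ and $Y=G_{m-h}/b$ and completes the induction.

Since $F$ is analytic, it has the form (\ref{forced}) on an open set. In particular $c_{n-1}$ is real, so (\ref{cn1}) gives $r=r(t)$.

\emph{The whole domain.} Return to the normalized equation. On our open set its coefficients satisfy $c_1=a_1+\mu x$ and $c_0=a_0+\nu x-i\mu-i\dot r/r$, which gives (\ref{r}). The right side of (\ref{r}) is analytic on the whole domain. It is real and independent of $x$ on an open set, and hence everywhere. So $r$ extends to a positive analytic function for all $t$.

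The functions $a_j,\mu,\nu$ are read off from the $c_j$ and extend in the same way. The identity (\ref{forced}) for $q/r$ then holds everywhere by analytic continuation. This proves Theorem \ref{main}. \qed

\section*{Conclusion}

We have classified the inhomogeneous equations (\ref{eq}) of every order $n\ge3$ that have a higher symmetry. Each is the image of the force free NLSE hierarchy or the force free Sasa--Satsuma hierarchy under an explicit reversible transformation. Its solutions, including the bright and dark solitons, are therefore images of solutions of an isospectral equation. For the forced NLSE hierarchy, the linear potential and the Hirota constraints are necessary conditions. The Sasa--Satsuma hierarchy admits the dilation term $\mu(t)(xq)_x$ but no linear potential.

Integrability here means the existence of a local higher symmetry, and the theorem does not exclude isolated solitary waves of the other equations. The bound on the rank leaves out the hierarchies of derivative NLSE type. These, equations with nonlocal terms, and coupled systems of Manakov type are not covered by the classification.

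\end{document}
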